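\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\sL{\mathscr L}
\def\bg{\mathbf g}
\def\eps{\varepsilon}
\def\ola{\overleftarrow}

\begin{document}

\title{A short proof of the nonlinear Feynman--Kac formula for SPDEs with space-time noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the well-posedness theorem and the nonlinear Feynman--Kac formula of Song, Song and Zhang for backward doubly stochastic differential equations driven by a martingale with spatial parameter. The proofs use no two-sided It\^o formula, no Malliavin calculus and no inverse flow. Examples show that both original statements need a correction. We prove the corrected statements under the original hypotheses, and recover the original conclusions under additional ones.
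\end{abstract}

\section{Introduction}

Pardoux and Peng represented solutions of semilinear parabolic PDEs by backward stochastic differential equations in \cite{PP92}. In \cite{PP94} they added a backward It\^o integral, and the resulting backward doubly stochastic differential equations (BDSDEs) represent SPDEs. Song, Song and Zhang \cite{SSZ} carried this over to noise that also depends on space. This article offers a shorter route to their results.

Let $W$ be a $d$-dimensional Brownian motion, and let $B(t,x)$ be a continuous local martingale with parameter $x\in\R^d$, independent of $W$. Let $X^{t,x}$ solve $dX=b(X)ds+\sigma(X)dW$ with $X_t=x$, and denote its generator by $\sL$ and its semigroup by $P_t$. The Feynman--Kac formula says that if $(Y,Z)=(Y^{t,x},Z^{t,x})$ solves
\begin{equation}\label{bdsde}
Y_s=\phi(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)dr+\int_s^Tg(r,X_r,Y_r,Z_r)\ola B(dr,X_r)-\int_s^TZ_rdW_r
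\end{equation}
with $X=X^{t,x}$, then $u(t,x)=Y_t^{t,x}$ solves
\begin{equation}\label{spde}
u(t,x)=\phi(x)+\int_t^T\big[\sL u+f(s,x,u,\nabla u\,\sigma)\big]ds+\int_t^Tg(s,x,u,\nabla u\,\sigma)\ola B(ds,x).
\end{equation}

Our targets are this formula \cite[Theorem 5.5]{SSZ} and the well-posedness theorem on which it rests \cite[Theorem 3.2]{SSZ}.\footnote{All references to \cite{SSZ} are to the arXiv version; the journal version has not been compared with it. The application to periodic solutions is not revisited here.} Neither is true exactly as printed. The solution of the BDSDE need not be square integrable (Remark \ref{ex1}), and $Y_t^{t,x}$ need not be twice differentiable in $x$ (Remark \ref{ex2}). We prove the following.
\begin{itemize}
\item Under the hypotheses of \cite[Theorem 3.2]{SSZ}, the BDSDE has a unique solution. The printed conclusion holds under the integrability condition that the original proof uses tacitly (Theorem \ref{wp}).
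\item Under the hypotheses of \cite[Theorem 5.5]{SSZ}, $Y_t^{t,x}$ is the unique weak solution of \eqref{spde}, and $Z=\nabla u\,\sigma$. It is the unique classical solution, in a weighted $L^2$ class, whenever it has a $C^{0,2}$ version (Theorem \ref{fk}).
\item Such a version exists if the noise is smooth in space and $g$ does not depend on $z$ (Theorem \ref{reg}).
\end{itemize}
We do not decide whether a $C^{0,2}$ version exists when the noise is smooth and $g$ depends on $z$. Remark \ref{open} relates this to a known open problem.

The proof in \cite{SSZ} follows \cite{PP94}. It develops an It\^o formula for sums of forward and backward integrals, derives higher moments by convex approximation, identifies $Z$ by Malliavin calculus, differentiates the BDSDE, and reaches the SPDE through partitions of time. Two observations replace this chain. First, $Y$ plus the backward integral is an ordinary It\^o process, and the backward integral is orthogonal to $Y$ and $Z$. This gives the energy identity in a few lines. Second, the linear formula for product data is just It\^o's formula for $P_{r-s}\psi(X_s)$, and it passes to $L^2$ limits. The SPDE and the BDSDE then become the same fixed point problem, so the formula needs no regularity theory.

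Several ingredients come from earlier work. The construction for the linear equation and the contraction scheme are from \cite{PP94}, and BDSDEs with spatial martingales first appear in \cite{MS}. Exponential weights for unbounded Lipschitz constants are from \cite{EH}; see \cite{Owo} for BDSDEs. Our decaying weights imitate those used for parabolic uniqueness classes \cite{Ar}. A subtraction that reduces a BDSDE to ordinary It\^o calculus, when $g$ does not depend on the solution, is used in \cite{GHW}.

Weak Feynman--Kac formulae and the equivalence of norms are due to \cite{BL,BM}. The closest result to Theorem \ref{fk}(i) is that of Zhang and Zhao \cite{ZZ} for cylindrical noise, so that kind of statement is not new. The proofs in \cite{BM,ZZ} use the inverse stochastic flow and its Jacobian. Our semigroup argument is nearer to that of Denis and Stoica \cite{DS} for self-adjoint generators. The commutator argument for uniqueness follows \cite{DL,LL}, and bounding $Z$ through $\nabla u\,\sigma$ is an idea of \cite{PP92}.

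Section 2 treats the linear equation and Section 3 the nonlinear one. The Feynman--Kac formula is proved in Section 4, and regularity in Section 5. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The constants $C$ and $r$ may change from line to line.

\section{Preliminaries on linear equations}

Let $\cF^B_{t,T}$ be generated by the increments of $B$ on $[t,T]$, and set
\[
\cF_t=\cF_t^W\vee\cF_{t,T}^B,\qquad \cG_t=\cF_t^W\vee\cF^B_{0,T},\qquad \cH_t=\cF_T^W\vee\cF_{t,T}^B .
\]
All $\sigma$-fields are completed. Forward integrals refer to the increasing family $\cG$, and backward integrals to the decreasing family $\cH$. A measurable process is \emph{adapted} if it is $\cF_t$-measurable at time $t$.

The covariation of the noise is $d\langle B(\cdot,x),B(\cdot,y)\rangle_s=q(s,x,y)ds$. We take the function $q$ to be non-random and continuous in $(x,y)$. Then $B$ is Gaussian with independent increments, and the backward It\^o--Kunita integral is defined \cite{Ku}. The standing assumptions are those of \cite{SSZ}.
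\begin{description}
\item[(H)] $|q(s,x,y)|\le K(1+|x|^\kappa+|y|^\kappa)$ for some $\kappa\in(0,2)$.
\item[(A1)] $b$ and $\sigma$ are bounded and Lipschitz.
\end{description}
Given $\cG_t$, the variable $\sup_{s\ge t}|X_s-X_t|$ has Gaussian tails, by the exponential martingale inequality. Since $\kappa<2$, for every $c>0$ there is $C$ with
\begin{equation}\label{exp}
\E\Big[\exp\big(c\sup_{s\ge t}\langle X_s\rangle^\kappa\big)\,\Big|\,\cG_t\Big]\le C\exp\big(C\langle X_t\rangle^\kappa\big).
\end{equation}

We use the standard series expansion of $B$. Take $(x_i)$ dense in $\R^d$, and apply the Gram--Schmidt process to $q(s,x_i,\cdot)$ in the reproducing kernel space of $q(s,\cdot,\cdot)$. This gives functions $e_j(s,\cdot)=\sum_{i\le j}c_{ji}(s)q(s,x_i,\cdot)$ of norm $1$ or $0$. The martingales $m^j=\int\sum_ic_{ji}(s)B(ds,x_i)$ are orthogonal, and $d\langle m^j\rangle_s/ds\in\{0,1\}$. The $\ell^2$-valued function $e=(e_j)$ satisfies $e(s,x)\cdot e(s,y)=q(s,x,y)$. Comparing brackets gives
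\[
\int g_s\,\ola B(ds,X_s)=\int g_s\,e(s,X_s)\cdot d\ola m_s .
\]
For an $\ell^2$-valued integrand $G$ we always take $G_s^j=0$ where $d\langle m^j\rangle_s/ds=0$. Then $\int G\cdot d\ola m$ has bracket $\int|G|^2ds$.

For an $\cF_T$-measurable $\xi$ and adapted $F,G$, consider
\begin{equation}\label{lin}
Y_t=\xi+\int_t^TF_sds+\int_t^TG_s\cdot d\ola m_s-\int_t^TZ_sdW_s .
\end{equation}
With integrals over $[0,T]$, put
\[
[\xi,F,G]_p=\Big\||\xi|+\int|F|+\Big(\int|G|^2\Big)^{1/2}\Big\|_{L^p},\qquad
\|(Y,Z)\|_p=\Big\|\sup|Y|+\Big(\int|Z|^2\Big)^{1/2}\Big\|_{L^p}.
\]

\begin{lemma}\label{linear}
If $p>1$ and $[\xi,F,G]_p<\infty$, then \eqref{lin} has an adapted solution with $\|(Y,Z)\|_p\le C_p[\xi,F,G]_p$. It is the only adapted solution with $\E(\int|Z|^2)^{1/2}<\infty$. The same holds on every subinterval, with the same $C_p$.
\end{lemma}

\begin{proof}
Let $S_t=\xi+\int_t^TFds+\int_t^TG\cdot d\ola m$. Define $Y$ and $Z$ by
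\[
Y_t=\E[S_t|\cG_t],\qquad \E[S_0|\cG_t]=Y_0+\int_0^tZdW .
\]
They solve \eqref{lin} because $S_0-S_t$ is $\cG_t$-measurable. Since $S_t$ is $\cH_t$-measurable, the construction on $[t,T]$ can be carried out in the filtration $(\cF_s^W\vee\cF^B_{t,T})_{s\ge t}$. Hence $Y_t$ and $\lim_nn\int_t^{t+1/n}Zds$ are $\cF_t$-measurable.

The Burkholder--Davis--Gundy (BDG) inequality bounds $\sup|S|$, and Doob's inequality then bounds $\sup|Y|$. The bound on $Z$ is BDG applied to $\int_0^TZdW=S_0-Y_0$. For uniqueness, condition the difference of two solutions on $\cG_t$.
\end{proof}

A \emph{weight} is a positive $\cF^W$-adapted process with $d\rho=\rho(\lambda\,dt+\eta\,dW)$ and $\lambda>0$, such that $\sup_t(\rho+\rho^{-1}+\lambda+|\eta|)$ has all moments. For a fixed $\eps\in(0,1)$, let $\cM_\rho$ be the Hilbert space of adapted pairs with norm
\[
\|(Y,Z)\|_\rho^2=\E\int_0^T\rho\Big(\frac\lambda2Y^2+(1-\eps)|Z|^2\Big)dt .
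\]

\begin{lemma}\label{energy}
Let $\rho$ be a weight with $\lambda\ge4|\eta|^2/\eps$. If the right side of
\begin{equation}\label{en}
\|(Y,Z)\|_\rho^2\le\E\rho_T\xi^2+\E\int_0^T\rho\Big(\frac4\lambda F^2+|G|^2\Big)dt
\end{equation}
is finite, then $[\xi,F,G]_{3/2}<\infty$ and the solution of \eqref{lin} satisfies \eqref{en}.
\end{lemma}

\begin{proof}
The first claim is H\"older's inequality. By truncation, Lemma \ref{linear} and Fatou's lemma, we may assume that $\xi,F,G$ are bounded. Then $\|(Y,Z)\|_p<\infty$ for all $p$. Put
\[
V_t=Y_t+\int_0^tG\cdot d\ola m,\qquad R_t=V_t^2-\int_0^t|G|^2ds .
\]
Then $dV=-Fdt+ZdW$, so the ordinary It\^o formula in the filtration $\cG$ gives
\[
\E\rho_TR_T-\E\rho_0R_0=\E\int_0^T\rho\big(\lambda R+2V\eta\cdot Z+|Z|^2-2VF-|G|^2\big)dt .
\]
The backward martingale property gives $\E[V_t|\cH_t]=Y_t$ and $\E[R_t|\cH_t]=Y_t^2$. All the other factors are $\cH_t$-measurable at time $t$, so we may replace $V$ by $Y$ and $R$ by $Y^2$:
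\[
\E\rho_0Y_0^2+\E\int_0^T\rho\big(\lambda Y^2+2Y\eta\cdot Z+|Z|^2\big)dt=\E\rho_T\xi^2+\E\int_0^T\rho\big(2YF+|G|^2\big)dt .
\]
Now use $2|Y\eta\cdot Z|\le\frac\lambda4Y^2+\eps|Z|^2$ and $2YF\le\frac\lambda4Y^2+\frac4\lambda F^2$.
\end{proof}

\section{Well-posedness of BDSDEs}

Let $F(t,y,z)$ and $G(t,y,z)$ be adapted coefficients. Write $\delta$ for the difference between two values of $(y,z)$, and suppose that
\begin{equation}\label{lip}
|\delta F|^2\le K(|\delta y|^2+|\delta z|^2),\qquad |\delta G|^2\le Kk_t|\delta y|^2+\alpha|\delta z|^2,
\end{equation}
where $k_t\ge1$ and $0<\alpha<1$. Fix $\eps=(1-\alpha)/3$ and $N=4(K+1)/\eps$. Let $\Psi(y,z)$ be the solution of \eqref{lin} with data $\xi$, $F(t,y_t,z_t)$, $G(t,y_t,z_t)$.

\begin{proposition}\label{contr}
Let $\rho$ be a weight with $\lambda\ge N(k+|\eta|^2)$, and suppose that
\[
\E\rho_T\xi^2+\E\int_0^T\rho\big(F(t,0,0)^2+|G(t,0,0)|^2\big)dt<\infty .
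\]
Then $\Psi$ is a contraction of $\cM_\rho$, with a constant depending only on $\alpha$. Its fixed point is the only solution in $\cM_\rho$ of the BDSDE with data $(\xi,F,G)$.
\end{proposition}

\begin{proof}
We have $4K/\lambda\le\eps$ and $\eps+Kk\le\lambda/4$, so
\[
\frac4\lambda|\delta F|^2+|\delta G|^2\le\frac\lambda4|\delta y|^2+(1-2\eps)|\delta z|^2 .
\]
By Lemma \ref{energy}, $\Psi$ maps $\cM_\rho$ into itself and $\|\delta\Psi\|_\rho^2\le\frac{1-2\eps}{1-\eps}\|(\delta y,\delta z)\|_\rho^2$. Every pair in $\cM_\rho$ has $\E(\int|Z|^2)^{1/2}<\infty$, so every solution in $\cM_\rho$ is a fixed point, by Lemma \ref{linear}.
\end{proof}

Now let $X=X^{0,x}$, $q_t=q(t,X_t,X_t)$, $\tilde q_t=q_t\vee1$ and $A_t=\int_0^t\tilde q_sds$. Consider
\begin{equation}\label{gen}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)\ola B(ds,X_s)-\int_t^TZ_sdW_s
\end{equation}
under the following condition from \cite{SSZ}.
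\begin{description}
\item[(B1)] $f$ and $g$ are adapted, and $\gamma_t=f(t,0,0)^2+q_tg(t,0,0)^2$ satisfies $\E\int_0^T\gamma_tdt<\infty$. Moreover $|\delta f|^2\le K(|\delta y|^2+|\delta z|^2)$ and $|\delta g|^2\le K|\delta y|^2+\alpha_t|\delta z|^2$, where $\alpha_tq_t\le\alpha<1$.
\end{description}
Let $\cM^{2,\beta}$ be the space of adapted pairs with $\E\int_0^Te^{\beta A_t}(\tilde q_tY_t^2+|Z_t|^2)dt<\infty$.

\begin{theorem}\label{wp}
Assume {\bf(H)}, {\bf(A1)}, {\bf(B1)} and $\xi\in L^2(\cF_T)$.
\begin{itemize}
\item[(i)] Equation \eqref{gen} has exactly one adapted solution such that
\begin{equation}\label{class}
\E\int_0^Te^{-c\langle X_t\rangle^\kappa}(Y_t^2+|Z_t|^2)dt<\infty\quad\text{for some }c>0 .
\end{equation}
\item[(ii)] If $\beta\ge N$ and
\begin{equation}\label{tacit}
\E e^{\beta A_T}\xi^2+\E\int_0^Te^{\beta A_t}\gamma_tdt<\infty,
\end{equation}
then this solution belongs to $\cM^{2,\beta}$, and $\E\sup_tY_t^2<\infty$.
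\end{itemize}
\end{theorem}

By \eqref{exp}, condition \eqref{tacit} holds for all $\beta$ if $\xi$ and $(\int\gamma)^{1/2}$ lie in $L^p$ for some $p>2$. It also holds if $q$ is bounded.

\begin{proof}
The coefficients $F=f$ and $G=g\,e(t,X_t)$ satisfy \eqref{lip} with $k=\tilde q$, so it remains to choose weights.

(i) Let $\chi(x)=\langle x\rangle^\kappa$. By {\bf(H)} we have $\tilde q_t\le C_0\chi(X_t)$; put $\Lambda=NC_0+1$. For $a\in\R$ let
\[
\rho^a_t=\exp\big(c_at+(\Lambda t+a)\chi(X_t)\big).
\]
Then, with all functions evaluated at $X_t$,
\[
\eta=(\Lambda t+a)\nabla\chi\,\sigma,\qquad \lambda=c_a+\Lambda\chi+(\Lambda t+a)\sL\chi+\tfrac12|\eta|^2 .
\]
Since $\kappa<2$, both $\sL\chi$ and $|\nabla\chi|^2$ are $o(\chi)$ at infinity. So for large $c_a$ we have $N(\tilde q+|\eta|^2)\le\lambda\le C\chi$, and $\rho^a$ is a weight by \eqref{exp}. For $a\le-\Lambda T$ it is bounded, so Proposition \ref{contr} applies. The fixed point satisfies \eqref{class}. Any two pairs satisfying \eqref{class} lie in $\cM_{\rho^a}$ when $a$ is sufficiently negative, which gives uniqueness.

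(ii) Take $\rho=e^{\beta A}$. Then $\lambda=\beta\tilde q$, $\eta=0$ and $\cM_\rho=\cM^{2,\beta}$. Proposition \ref{contr} gives a solution in this space, and it satisfies \eqref{class}. Since $\E\int(\tilde qY^2+|Z|^2)dt<\infty$, Lemma \ref{linear} with $p=2$ bounds $\E\sup Y^2$.
\end{proof}

\begin{remark}\label{ex1}
The conclusion of (ii) is asserted in \cite[Theorem 3.2]{SSZ} without any condition on $\gamma$ beyond {\bf(B1)}. This is false. Take $d=1$, $T=2$, $X=W$ and $B(t,x)=|x|^{1/2}B_t$, with $B_t$ a Brownian motion. Let $\xi=0$, $g=y$ and $f=\zeta1_{\{t>1\}}$, where $\zeta$ is a function of $W_1$ with $\E\zeta^2<\infty$ and $\E\zeta^2|W_1|=\infty$.

The solution from (i) satisfies $\E[Y_s|\cF_2^W]=(2-s)\zeta$ for $s\ge1$. Hence
\[
\E\big[Y_1(B_2-B_1)\big|\cF_1^W\big]=\zeta\int_1^2(2-s)\,\E\big[|W_s|^{1/2}\big|W_1\big]ds .
\]
The right side has modulus at least $\frac14|\zeta||W_1|^{1/2}$, so $\E Y_1^2=\infty$. By the last step of the proof, no solution lies in any $\cM^{2,\beta}$.
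\end{remark}

\begin{remark}
The definition of $\cM^{2,\beta}$ in \cite{SSZ} is printed with $A_T-A_t$ in place of $A_t$, although the computation there uses $A_t$. The example above defeats both readings. For data in $L^p$ with $p>2$, our proof covers both. Indeed, Proposition \ref{contr} then applies to every $\rho^a$, and \eqref{exp} gives $\E[\tilde q_te^{\beta(A_T-A_t)}|\cG_t]\le C\rho^a_t$ for large $a$. Uniqueness follows from (i).
\end{remark}

\section{The Feynman--Kac formula}

From now on we assume {\bf(H)} and the following.
\begin{description}
\item[(A2)] $b$ and $\sigma$ are bounded, with bounded continuous derivatives up to order three.
\item[(B2)] $\phi,f,g$ are non-random and continuous in $x$, and for some $c\in L^2(0,T)$ and $\alpha<1$,
\begin{gather*}
|\phi(x)|+|g(t,x,0,0)|\le C\langle x\rangle^r,\qquad |f(t,x,0,0)|\le c(t)\langle x\rangle^r,\\
|\delta f|^2\le K(|\delta y|^2+|\delta z|^2),\qquad q(t,x,x)|\delta g|^2\le K|\delta y|^2+\alpha|\delta z|^2 .
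\end{gather*}
\end{description}
These follow from the hypotheses of \cite[Theorem 5.5]{SSZ}, where $f(\cdot,0,0,0)\in L^2$ is implicit. We need neither H\"older continuity of $q$ nor derivatives of $\phi,f,g$. Put $\bg=g(t,x,y,z)e(t,x)$. Proposition \ref{contr}, with $k=1$ and $\rho_s=e^{Ns}$, gives a unique square integrable solution $(Y^{t,x},Z^{t,x})$ of \eqref{bdsde}. We call the corresponding contraction $\Psi^{t,x}$.

Let $\pi(x)=e^{-\langle x\rangle}$, and write $\|\cdot\|_\pi$ for the norm of $L^2(\pi dx)$. Let $\mathbb L$ be the space of measurable fields $w(t,x)$, scalar or vector valued, that are $\cF_{t,T}^B$-measurable at time $t$ and satisfy $\E\int_0^T\|w_t\|_\pi^2dt<\infty$. Let
\[
\mathbb V=\{u\in\mathbb L:\nabla u\,\sigma\in\mathbb L\},
\]
with derivatives in the sense of distributions. It is a Hilbert space for the graph norm.

A \emph{weak solution} with data $(\phi,F,G)$ is a field $u\in\mathbb V$ such that, for each $t$ and each $\psi\in C_c^\infty$, almost surely
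\begin{equation}\label{weak}
(u_t,\psi)=(\phi,\psi)+\int_t^T\big[(u_s,\sL^*\psi)+(F_s,\psi)\big]ds+\int_t^T(G_s,\psi)\cdot d\ola m_s .
\end{equation}
Here $(\cdot,\cdot)$ is the Lebesgue pairing. A weak solution of \eqref{spde} is one with $F=f(s,x,u,\nabla u\,\sigma)$ and $G=\bg(s,x,u,\nabla u\,\sigma)$. A \emph{classical solution} has paths in $C^{0,2}$ and satisfies \eqref{spde} almost surely for each $(t,x)$.

\begin{lemma}\label{norms}
If $w$ is a field on $\R^d$ independent of $W$, then for $t\le s\le T$,
\[
C^{-1}\E\|w\|_\pi^2\le\int\E|w(X_s^{t,x})|^2\pi(x)dx\le C\,\E\|w\|_\pi^2 .
\]
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty$. Under {\bf(A2)}, $P_t\psi\in C_b^2$ and $\partial_tP_t\psi=\sL P_t\psi$. Since $|\sL^*\pi|\le C\pi$, we get $|\partial_t(P_t\psi,\pi)|\le C(P_t\psi,\pi)$. So the measures $(\pi dx)P_t$ and $\pi dx$ are comparable, uniformly in $t\le T$.
\end{proof}

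\begin{proposition}\label{linfk}
For $\phi\in L^2(\pi dx)$ and $F,G\in\mathbb L$, equation \eqref{weak} has a unique weak solution $u$. For each $t\le s$ and almost every $x$, the solution of \eqref{lin} on $[t,T]$ with data $\phi(X_T^{t,x})$, $F(\cdot,X^{t,x})$, $G(\cdot,X^{t,x})$ satisfies
\begin{equation}\label{rep}
Y_s=u(s,X_s^{t,x})\ \text{ a.s.},\qquad Z=(\nabla u\,\sigma)(\cdot,X^{t,x})\ \text{ a.e. on }[t,T]\times\Omega .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: product data.} Let $\psi\in C_c^\infty$, and let $h_r$ be bounded and $\cF^B_{r,T}$-measurable. Suppose that all data vanish except one of $\phi=\psi$, $F=h_r\psi$ and $G^j=h_r\psi$. Accordingly let $\nu(dr)$ be $\delta_T(dr)$, $h_rdr$ or $h_rd\ola m{}^j_r$, and put
\[
u(t,x)=\int_{[t,T]}P_{r-t}\psi(x)\,\nu(dr).
\]
Kolmogorov's equation and It\^o's formula give, for $s\le r$,
\[
P_{r-s}\psi=\psi+\int_s^r\sL P_{r-\theta}\psi\,d\theta,\qquad
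P_{r-s}\psi(X_s)=\psi(X_r)-\int_s^r(\nabla P_{r-\theta}\psi\,\sigma)(X_\theta)dW_\theta .
\]
Integrate both identities against $\nu(dr)$ over $[s,T]$ and exchange the integrals. The first yields \eqref{weak}, and the second yields \eqref{rep}. The exchange of $dW_\theta$ and $\nu(dr)$ is legitimate because $W$ and $B$ are independent. Indeed, both iterated integrals are $L^2$-continuous in the $\cF_\theta^W$-measurable kernel, and they agree on step kernels.

{\bf Step 2: general data.} For linear combinations of product data, \eqref{rep} and Lemmas \ref{linear} and \ref{norms} give
\[
\sup_t\E\|u_t\|_\pi^2+\|\nabla u\,\sigma\|_{\mathbb L}^2\le C\big(\|\phi\|_\pi^2+\|F\|_{\mathbb L}^2+\|G\|_{\mathbb L}^2\big).
\]
Such combinations are dense. The solutions for an approximating sequence therefore converge to some $u\in\mathbb V$ satisfying \eqref{weak}. Fix $t\le s$. By Lemma \ref{norms}, along a subsequence and for almost every $x$, the data and the right sides of \eqref{rep} converge in $L^2$. By Lemma \ref{linear} so do the left sides.

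{\bf Step 3: uniqueness.} The difference $w$ of two weak solutions solves $\partial_tw+\sL w=0$, $w_T=0$, path by path. Write $\sL=\frac12\sum_iV_i^2+V_0$, where $V_i=\sigma_i\cdot\nabla$ for the columns $\sigma_i$ of $\sigma$, and $V_0=(b-\frac12\sum_iV_i\sigma_i)\cdot\nabla$. Put $v_i=V_iw$, and let the superscript $\epsilon$ denote mollification in $x$.

Friedrichs' lemma (see \cite[Lemma II.1]{DL}) says that, for a bounded Lipschitz vector field $V$, the commutator $(Vh)^\epsilon-Vh^\epsilon$ is bounded by $C\|h\|$ in $L^2$ and tends to $0$ there. It holds in $L^2(\pi dx)$ too, because $\pi(x)/\pi(y)$ is bounded for $|x-y|\le1$. Hence
\[
\|w_t^\epsilon\|_\pi^2=\int_t^T\Big[\sum_i(w^\epsilon,V_iv_i^\epsilon)_\pi+2(w^\epsilon,V_0w^\epsilon)_\pi\Big]ds+o(1),
\]
and $V_iw^\epsilon\to v_i$. In $L^2(\pi dx)$ the adjoint of each $V_i$, $i\ge0$, is $-V_i$ plus a bounded function. Integrating by parts and letting $\epsilon\to0$, we get
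\[
\|w_t\|_\pi^2\le\int_t^T\big[-\|v\|_\pi^2+C\|w\|_\pi(\|v\|_\pi+\|w\|_\pi)\big]ds\le C\int_t^T\|w\|_\pi^2ds .
\]
Gronwall's lemma gives $w=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{fk}
Assume {\bf(H)}, {\bf(A2)} and {\bf(B2)}.
\begin{itemize}
\item[(i)] SPDE \eqref{spde} has a unique weak solution $u$, and $(Y^{t,x},Z^{t,x})$ is given by \eqref{rep}. In particular, for each $t$ and almost every $x$, $u(t,x)=Y_t^{t,x}$ a.s.
\item[(ii)] A field $u\in\mathbb V$ with paths in $C^{0,2}$ is a classical solution of \eqref{spde} if and only if $u(t,x)=Y_t^{t,x}$ a.s. for every $(t,x)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $u\in\mathbb V$ let $\Gamma u$ be the weak solution with data $\phi$, $f(s,x,u,\nabla u\,\sigma)$, $\bg(s,x,u,\nabla u\,\sigma)$. Put $\Theta^xu=(u,\nabla u\,\sigma)(\cdot,X^{0,x})$. Proposition \ref{linfk} says that
\[
\Theta^x\,\Gamma u=\Psi^{0,x}\,\Theta^xu\qquad\text{for almost every }x .
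\]
By Lemma \ref{norms}, $(\int\|\Theta^xu\|_\rho^2\,\pi(x)dx)^{1/2}$ is an equivalent norm on $\mathbb V$. By Proposition \ref{contr}, $\Gamma$ is a contraction for it. Its fixed point is the unique weak solution. Applying Proposition \ref{linfk} to this fixed point shows that the pair \eqref{rep} solves \eqref{bdsde}.

(ii) A classical solution in $\mathbb V$ is a weak solution, by the stochastic Fubini theorem. A weak solution with $C^{0,2}$ paths satisfies \eqref{spde} for almost every $x$. Both sides are continuous in probability in $x$, so it is classical.

By (i), it remains to show that $x\mapsto Y_t^{t,x}$ is continuous in $L^2$. Let $x'\to x$, and let $\Theta,\Theta'$ be the fixed points of $\Psi^{t,x},\Psi^{t,x'}$. Then
\[
\|\Theta'-\Theta\|_\rho\le C\|\Psi^{t,x'}\Theta-\Psi^{t,x}\Theta\|_\rho\longrightarrow0 .
\]
Indeed, $\phi,f,\bg$ are continuous in $x$, $X^{t,x'}\to X^{t,x}$ uniformly in every $L^p$, and the growth bounds give uniform integrability. Lemma \ref{linear} now gives $Y_t^{t,x'}\to Y_t^{t,x}$ in $L^2$.
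\end{proof}

\begin{remark}\label{ex2}
The word ``weak'' in (i) cannot be replaced by ``classical''. Take $d=1$, $b=f=\phi=0$, $\sigma=g=1$ and $q(x,y)=e^{-|x-y|}$. All hypotheses of \cite[Theorems 5.4 and 5.5]{SSZ} hold, with H\"older exponent $1$. Here
\[
Y_t^{t,x}=\E\Big[\int_t^T\ola B(ds,x+W_s-W_t)\,\Big|\,\cG_t\Big].
\]
For $t<T$ this is a stationary Gaussian field in $x$, with spectral density proportional to
\[
\frac{1-e^{-(T-t)\theta^2}}{\theta^2(1+\theta^2)} .
\]
This density has infinite fourth moment, so the second difference quotients of the field are unbounded in $L^2$. Being Gaussian, they cannot converge almost surely, and there is no $C^2$ version.

A growth restriction such as $u\in\mathbb V$ is also needed in (ii), because of Tychonoff's solution of the heat equation.
\end{remark}

\section{Regularity of the solution}

If $b=\sigma=f=\phi=0$ and $g=1$, then $u(t,\cdot)=B(T,\cdot)-B(t,\cdot)$. So classical solvability requires a smooth noise. We add two conditions.
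\begin{description}
\item[(H$'$)] The derivatives $\partial_x^\mu\partial_y^{\mu'}q$ with $|\mu|,|\mu'|\le3$ are continuous in $(x,y)$ and of polynomial growth, uniformly in $t$.
\item[(B3)] $g$ is bounded and does not depend on $z$. The functions $f(t,\cdot)$ and $g(t,\cdot)$ are $C^3$, with derivatives bounded uniformly in $t$. The function $\phi$ is $C^3$, with derivatives of polynomial growth.
\end{description}
Under {\bf(H$'$)}, $e(t,\cdot)$ is a $C^3$ map into $\ell^2$, with $|\partial^\mu e(t,x)|^2=\partial_x^\mu\partial_y^\mu q(t,x,x)$. So the derivatives of $\bg$ up to order three are bounded by $C\langle x\rangle^r$, and $|\partial_y\bg|\le\sqrt K$.

\begin{lemma}\label{lp}
Let $p\ge2$. Suppose that $(Y,Z)$ solves \eqref{lin}, that $\|(Y,Z)\|_p<\infty$, and that $|F|\le C(|Y|+|Z|)+a$ and $|G|\le C|Y|+a'$. Then $\|(Y,Z)\|_p\le C_p'[\xi,a,a']_p$. Moreover, under {\bf(B3)}, $\|(Y^{t,x},Z^{t,x})\|_p\le C\langle x\rangle^r$.
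\end{lemma}

\begin{proof}
On an interval of length $\tau\le1$, the terms in $Y$ and $Z$ contribute at most $C\sqrt\tau\,\|(Y,Z)\|_p$ to the bound of Lemma \ref{linear}. For small $\tau$ they can be absorbed, and we iterate over finitely many intervals. The same estimate makes $\Psi^{t,x}$ a contraction for $\|\cdot\|_p$ on short intervals. So $(Y^{t,x},Z^{t,x})$ has finite norm, and the first claim applies to it.
\end{proof}

\begin{theorem}\label{reg}
Assume {\bf(H)}, {\bf(H$'$)}, {\bf(A2)}, {\bf(B2)} and {\bf(B3)}. Then $Y_t^{t,x}$ has a version with paths in $C^{0,2}([0,T]\times\R^d)$. This version is the unique classical solution of \eqref{spde} in $\mathbb V$.
\end{theorem}

\begin{proof}
By Theorem \ref{fk}, it suffices to find a $C^{0,2}$ version of the weak solution $u$. Write $R=O(\delta)$ if for every $p$ we have $\|R\|_{L^p}\le C\langle x\rangle^r\delta$, with $C,r$ independent of the times, of $x$ and of $|h|\le1$.

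{\bf Step 1: two differences.} Let $U_i=(X,Y,Z)^{t,x+ih}$ for $i=0,\dots,3$. Let $\Delta$ be the forward difference in $i$, and put $D_n=\max_{i\le3-n}|\Delta^nU_i|$. Suppose that the second and third derivatives of a function $\Phi$ are bounded by $M$ on the convex hull of the $U_i$. Then, for $n=2,3$,
\begin{equation}\label{taylor}
|\Delta^n\Phi(U_0)-\Phi'(U_0)\Delta^nU_0|\le CMR_n,\qquad R_2=D_1^2,\quad R_3=D_1D_2+D_1^3 .
\end{equation}
To see this, expand $\Phi$ at $U_0$ to order $n-1$. For $n=3$, use also that $d_i=U_i-U_0$ satisfies $|d_i-id_1|\le3D_2$, and that $\Delta^3i^2=0$.

Apply the Lipschitz bound and then \eqref{taylor} to $b$ and $\sigma$, with $X$ in place of $U$. The BDG and Gronwall inequalities give $\sup|\Delta^nX|=O(|h|^n)$ for $n=1,2,3$ in turn. Hence also $\Delta^n\phi(X_T)=O(|h|^n)$.

Doing the same with $f$ and $\bg$, we see that $\Delta^n(Y,Z)$ satisfies the hypothesis of Lemma \ref{lp} with
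\[
a=C(|\Delta^nX|+R_n),\qquad a'=M(|\Delta^nX|+R_n').
\]
Here $M=O(1)$, $R_n'$ is formed like $R_n$ from $(X,Y)$ alone, and $R_1=R_1'=0$. Therefore
\begin{equation}\label{diff}
\sup|\Delta^nY|+\Big(\int_t^T|\Delta^nZ|^2ds\Big)^{1/2}=O(|h|^n)
\end{equation}
for $n=1$, and then for $n=2$. The case $n=3$ follows too, once we know that $\int|\Delta Z|^3ds=O(|h|^3)$. The term $\int D_1D_2\,ds$ is handled by the Cauchy--Schwarz inequality.

{\bf Step 2: the third difference.} Suppose that \eqref{diff} holds for some $n$, for each $(t,h)$ and almost every $x$. Since $u(t,x)=Y_t^{t,x}$, the mollified field satisfies $\Delta^nu^\epsilon(t,x)=O(|h|^n)$ for all $x$, uniformly in $\epsilon\le1$. Letting $h\to0$ along each direction and polarizing, we get $\nabla^nu^\epsilon(t,x)=O(1)$.

We have this for $n\le2$. By weak compactness, $u(t,\cdot)$ lies almost surely in $W^{2,p}_{\rm loc}$ for all $p$, so we may take it to be $C^1$. Fatou's lemma gives $\nabla u(t,x)=O(1)$ and
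\[
\|\nabla u(t,x)-\nabla u(t,x')\|_{L^p}\le C(\langle x\rangle+\langle x'\rangle)^r|x-x'| .
\]
The field $u$ is independent of $W$. So \eqref{rep} yields
\[
Z_s^{t,x}=O(1),\qquad \Delta Z_s=O(|h|)\qquad\text{for almost every }(s,x).
\]
Thus \eqref{diff} holds for $n=3$ and almost every $x$. Consequently, for each ball $\mathcal O$ and each $p$,
\begin{equation}\label{w3}
\sup_t\E\|u(t,\cdot)\|_{W^{3,p}(\mathcal O)}^p<\infty .
\end{equation}

{\bf Step 3: continuity in time.} For $t<s$ and almost every $x$, \eqref{rep} gives
\[
u(t,x)-u(s,x)=\big(Y_t^{t,x}-Y_s^{t,x}\big)+\big(u(s,X_s^{t,x})-u(s,x)\big).
\]
The first term is $O(|s-t|^{1/2})$ by \eqref{bdsde} and the bound on $Z$. So is the second, by the bound on $\nabla u$ and independence. For $p>8d$ the Gagliardo--Nirenberg inequality \cite{Ni} gives
\[
\|w\|_{C^2(\overline{\mathcal O})}\le C\|w\|_{W^{3,p}(\mathcal O)}^{3/4}\|w\|_{L^p(\mathcal O)}^{1/4}.
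\]
With \eqref{w3} we obtain $\E\|u(t,\cdot)-u(s,\cdot)\|^p_{C^2(\overline{\mathcal O})}\le C|s-t|^{p/8}$. Kolmogorov's criterion provides a version that is continuous in time with values in $C^2(\overline{\mathcal O})$, for every ball $\mathcal O$.
\end{proof}

\begin{remark}\label{open}
If $g$ depends nonlinearly on $z$, then $a'$ contains $|\Delta Z|^2$ already for $n=2$. One then needs a bound on $\int|\Delta Z|^4ds$, which \eqref{diff} does not give. The argument in \cite{SSZ} does not address this term.

Consider the case where $\sL$ is half the Laplacian, $f=0$, $g=g(z)$, and the noise is constant in space. Each $\partial_iu$ then formally solves a linear SPDE with transport noise, whose coefficient $g'(\nabla u)$ is a priori only bounded and measurable. H\"older continuity for such equations is listed as an open problem in \cite[Section 1.2]{ASV}. Theorems \ref{wp} and \ref{fk} allow $g$ to depend on $z$ as in \cite{SSZ}.
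\end{remark}

\begin{thebibliography}{99}

\bibitem{ASV} A. Agresti, M. Sauerbrey and M. Veraar, A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise, arXiv:2511.12692.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BM} V. Bally and A. Matoussi, Weak solutions for SPDEs and backward doubly stochastic differential equations, \emph{J. Theoret. Probab.} 14 (2001), 125--164.

\bibitem{BL} G. Barles and E. Lesigne, SDE, BSDE and PDE, in \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. 364, 1997, 47--80.

\bibitem{DS} L. Denis and L. Stoica, A general analytical result for non-linear SPDE's and applications, \emph{Electron. J. Probab.} 9 (2004), 674--709.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

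\bibitem{EH} N. El Karoui and S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, in \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. 364, 1997, 27--36.

\bibitem{GHW} S. Gao, Y. Hu and J. Wen, Backward doubly stochastic differential equations with and without reflection under weak conditions, arXiv:2603.14447.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, \emph{Comm. Partial Differential Equations} 33 (2008), 1272--1317.

\bibitem{MS} A. Matoussi and M. Scheutzow, Stochastic PDEs driven by nonlinear noise and backward doubly SDEs, \emph{J. Theoret. Probab.} 15 (2002), 1--39.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

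\bibitem{Owo} J.-M. Owo, $L^p$-solutions of backward doubly stochastic differential equations with stochastic Lipschitz condition and $p\in(1,2)$, \emph{ESAIM Probab. Stat.} 21 (2017), 168--182.

\bibitem{PP92} E. Pardoux and S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lecture Notes in Control and Inform. Sci. 176, Springer, 1992, 200--217.

\bibitem{PP94} E. Pardoux and S. Peng, Backward doubly stochastic differential equations and systems of quasilinear SPDEs, \emph{Probab. Theory Related Fields} 98 (1994), 209--227.

\bibitem{SSZ} J. Song, X. Song and Q. Zhang, Nonlinear Feynman--Kac formulae for SPDEs with space-time noise, arXiv:1712.00475; journal version in \emph{SIAM J. Math. Anal.} 51 (2019), 955--990.

\bibitem{ZZ} Q. Zhang and H. Zhao, Stationary solutions of SPDEs and infinite horizon BDSDEs, \emph{J. Funct. Anal.} 252 (2007), 171--219.

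\end{thebibliography}

\end{document}
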